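\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\N}{N}
\let\NG\relax
\DeclareMathOperator{\NG}{NG}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Projective norm graphs contain $K_{t,(t-1)!}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projective norm graph $\NG(q,t)$ is known to be $K_{t,(t-1)!+1}$-free. We prove that this is best possible for every $t$: the graph contains $K_{t,(t-1)!}$ for all prime powers $q$ above an explicit bound. For $t\geq 5$ even the presence of $K_{t,t}$ was open. We also show that the number of common neighbours of $t$ random vertices is asymptotically distributed as the number of fixed points of a random permutation of $(t-1)!$ elements. In particular $\NG(q,4)$ has $(1+o(1))q^{16}/(4!\,6!)$ copies of $K_{4,6}$, which confirms a conjecture of M\'esz\'aros, R\'onyai and Szab\'o. We answer another of their questions by finding $K_{4,6}$ in the norm graph of every cyclic cubic extension of an infinite field. Finally, we show that $\NG(q,t)$ contains $K_{2t-8,2t-8}$ for $t\geq 5$ and all large $q$.
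\end{abstract}

\section{Introduction and results}

\subsection{Projective norm graphs}

Let $\K/\F$ be a cyclic Galois extension of degree $t-1$ with norm $\N$. The \emph{projective norm graph} $\NG(\F,\K)$ is defined on $\K\times\F^*$ by joining distinct vertices $(A,a)$ and $(B,b)$ whenever $\N(A+B)=ab$. For $\F=\F_q$ it is denoted by $\NG(q,t)$. This graph has $n=q^{t-1}(q-1)$ vertices, each of degree $q^{t-1}-1$ or $q^{t-1}-2$.

Alon, R\'onyai and Szab\'o~\cite{ARSz}, building on the work of Koll\'ar, R\'onyai and Szab\'o~\cite{KRSz}, proved that $t$ vertices of $\NG(q,t)$ never have more than $(t-1)!$ common neighbours. Hence the bound $\ex(n,K_{t,s})=O(n^{2-1/t})$ of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} is tight for $s>(t-1)!$. For large $t$, Bukh~\cite{Bukh} has since replaced the factorial by an exponential function, using a different construction.

It remained unclear whether the factorial belongs to the norm graph or only to its analysis. Let $s(t)$ be the largest $s$ such that $\NG(q,t)$ contains $K_{t,s}$ for all large prime powers $q$. Then $s(2)=1$, $s(3)=2$, and in general $t-1\leq s(t)\leq(t-1)!$. Ball and Pepe~\cite{BP1,BP2} excluded further complete bipartite subgraphs, for example $K_{5,5}$ from $\NG(q,4)$ for $q\geq7$. In the other direction, Grosu~\cite{G} found $K_{4,6}$ in $\NG(p,4)$ for a set of primes $p$ of density $1/9$. He asked whether, for every $t$, the graph $\NG(q,t)$ contains $K_{t,(t-1)!}$ for infinitely many $q$. Bayer, M\'esz\'aros, R\'onyai and Szab\'o~\cite{BMRSz} constructed about $q^7$ copies of $K_{4,6}$ in characteristic at least $5$. M\'esz\'aros, R\'onyai and Szab\'o~\cite{MRSz} then used Singer difference sets to obtain a copy for all remaining $q\geq5$, which gives $s(4)=6$. They conjectured that the number of copies is $\Theta(q^{16})$, and raised the question of infinite fields. For $t\geq5$ we are not aware of any earlier lower bound better than $s(t)\geq t-1$.

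\subsection{Small subgraphs}

Write $X_H$ for the number of labelled copies of a fixed graph $H$ in $\NG(q,t)$. The random graph of the same density suggests that
\begin{equation}\label{eq:random}
X_H=\bigl(1+O(q^{-1/2})\bigr)\,q^{t\,v(H)-e(H)}.
\end{equation}
Throughout, implied constants depend only on $t$ and $H$. Eigenvalue methods give this main term when the maximum degree of $H$ is below $(t+1)/2$, see~\cite{AP,ASh}. In~\cite{BMRSz} formula~\eqref{eq:random} was proved for $3$-degenerate $H$, $t\geq5$ and odd $q$. Neither result applies to $K_{t,t}$.

\subsection{Results}

\paragraph{Complete bipartite graphs.}
Our main theorem determines $s(t)$. It holds in every characteristic.

\begin{thm}\label{thm:main}
Let $t\geq3$ and $2\leq s\leq(t-1)!$. Then $\NG(q,t)$ contains $K_{t,s}$ for every prime power $q\geq(t-1)^{5ts}$, and
\[
X_{K_{t,s}}=\bigl(1+O(q^{-1/2})\bigr)\,q^{t^2}.
\]
In particular, $s(t)=(t-1)!$ for every $t$.
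\end{thm}

The case $t=4$, $s=6$ proves Conjecture~1 of~\cite{MRSz} and supplies the leading constant. The theorem also determines the limiting distribution of common degrees.

\begin{cor}\label{cor:dist}
Let $t\geq3$ and $0\leq j\leq(t-1)!$. The proportion of $t$-sets of vertices of $\NG(q,t)$ with exactly $j$ common neighbours is
\[
\frac1{j!}\sum_{i=0}^{(t-1)!-j}\frac{(-1)^i}{i!}+O(q^{-1/2}).
\]
\end{cor}

More generally, among bipartite graphs with degrees at most $t$ on one side, $K_{t,(t-1)!+1}$ is the only obstruction to~\eqref{eq:random}.

\begin{thm}\label{thm:bip}
Let $t\geq3$, and let $H$ be a $K_{t,(t-1)!+1}$-free bipartite graph in which all vertices of one class have degree at most $t$. Then~\eqref{eq:random} holds.
\end{thm}

\paragraph{Infinite fields.}
For $t=4$ the field need not be finite.

\begin{thm}\label{thm:infinite}
If $\F$ is an infinite field and $\K$ is a cyclic cubic extension of $\F$, then $\NG(\F,\K)$ contains $K_{4,6}$.
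\end{thm}

Together with~\cite{BMRSz,MRSz}, this covers every field $\F$ with at least five elements.

\paragraph{General subgraphs.}
In Section~\ref{sec:general} we prove two results that allow larger degrees. The first extends the estimate of~\cite{BMRSz} for triples.

\begin{thm}\label{thm:degenerate}
Let $1\leq r\leq t-2$. Any $r$ vertices of $\NG(q,t)$ with distinct first coordinates have $(1+O(q^{-1/2}))q^{t-r}$ common neighbours. Consequently~\eqref{eq:random} holds for every $(t-2)$-degenerate graph $H$.
\end{thm}

The range of $r$ cannot be extended in general, since some triples in $\NG(q,4)$ have about $2q$ common neighbours~\cite{BMRSz}. For the second result, a \emph{star forest} is a vertex-disjoint union of stars.

\begin{thm}\label{thm:stars}
Let $t\geq3$, and suppose that the edges of $H$ can be partitioned into $t-2$ star forests. If $q$ is odd or $H$ is triangle-free, then
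\[
X_H\geq\bigl(1-O(q^{-1/2})\bigr)\,q^{t\,v(H)-e(H)}.
\]
For $t\geq5$ this applies to $K_{2t-8,2t-8}$ for all $q$, and to $K_{2t-6}$ for odd $q$.
\end{thm}

Up to an additive constant these sizes match the random graph $G(n,n^{-1/t})$, which with high probability contains neither $K_{2t+1,2t+1}$ nor $K_{2t+2}$.

\section{Proofs}

Put $m=t-1\geq2$ and $M=m!$. We shall show that the generic system of norm equations has $M$ solutions, and that its Galois group permutes them in all possible ways. It follows that the copies of $K_{t,s}$ lie on one absolutely irreducible variety, whose points can then be counted.

\subsection{Copies of a graph as points of a variety}

Let $k=\overline{\F}_q$ and fix a basis $\omega_1,\dots,\omega_m$ of $\F_{q^m}$ over $\F_q$. We regard a vertex $(\sum_h z_h\omega_h,b)$ as the $\F_q$-point $(z_1,\dots,z_m,b)$ of $k^t$. Over $k$ we make the invertible linear change of coordinates
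\[
a_j=\sum_{h=1}^m\omega_h^{q^{j-1}}z_h\qquad(j\in[m]).
\]
At a vertex $(A,b)$ the $a_j$ are the conjugates of $A$. Rationality over $\F_q$, and the Frobenius map $\mathrm{Fr}$, always refer to the original coordinates. Thus
\begin{equation}\label{eq:frob}
a_{j+1}(\mathrm{Fr}\,P)=a_j(P)^q,
\end{equation}
with indices modulo $m$.

Given a graph $H$, take a vector $P_u=(a_{u1},\dots,a_{um},b_u)$ for each vertex $u$. Let $V_H\subseteq k^{t\,v(H)}$ be the variety, defined over $\F_q$, with equations
\begin{equation}\label{eq:edges}
\prod_{j=1}^m(a_{uj}+a_{wj})=b_ub_w\qquad(uw\in E(H)).
\end{equation}
Call a point of $V_H$ \emph{nondegenerate} if the vectors $P_u$ are distinct and all $b_u$ are nonzero. The nondegenerate $\F_q$-points are exactly the labelled copies of $H$ in $\NG(q,t)$. Irreducible components are always taken over $k$. A component is defined over $\F_q$ if $\mathrm{Fr}$ maps it to itself.

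We use the following explicit form of the Lang--Weil estimate, due to Cafure and Matera~\cite{CM}. If $Z$ is an absolutely irreducible affine variety over $\F_q$, of dimension $d>0$ and degree at most $\delta$, and $q>2(d+1)\delta^2$, then
\begin{equation}\label{eq:LW}
\bigl||Z(\F_q)|-q^d\bigr|\leq\delta^2q^{d-1/2}+5\delta^{13/3}q^{d-1}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $Z$ be a component of $V_H$ of dimension $d>0$ which is defined over $\F_q$ and contains a nondegenerate point. Put $\delta=m^{e(H)}$. If $q>2(d+1)\delta^2$, then the number of copies of $H$ on $Z$ differs from $q^d$ by at most
\[
\delta^2q^{d-1/2}+\bigl(5\delta^{13/3}+v(H)^2\delta\bigr)q^{d-1}.
\]
\end{lemma}

\begin{proof}
By B\'ezout's inequality, $\deg Z\leq\delta$. Fix a nondegenerate point of $Z$. For each pair $u,w$ of vertices choose one of the original coordinates in which $P_u$ and $P_w$ differ at this point. Let $g$ be the product of these coordinate differences and of all the $b_u$. Then $\deg g\leq v(H)^2$, and $g$ vanishes at every degenerate point but not on all of $Z$. So $Z\cap\{g=0\}$ has dimension at most $d-1$ and degree at most $v(H)^2\delta$. It therefore has at most $v(H)^2\delta q^{d-1}$ rational points~\cite[Lemma~2.1]{CM}. Now apply~\eqref{eq:LW}.
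\end{proof}

\subsection{A norm equation system with one double solution}

Given vectors $P_i=(a_{i1},\dots,a_{im},b_i)$ for $i\in[t]$, their common neighbours $(x,\xi)=(x_1,\dots,x_m,\xi)$ are described by
\begin{equation}\label{eq:system}
\Phi_i(x):=\prod_{j=1}^m(x_j+a_{ij})=b_i\xi\qquad(i\in[t]).
\end{equation}
Let $\cB\subseteq k^{t^2}$ be the open set of tuples $P=(P_1,\dots,P_t)$ such that $(b_1,\dots,b_t)\neq0$ and $a_{ij}\neq a_{i'j}$ for all $j$ and all $i\neq i'$. We homogenize the $\Phi_i$ in each variable and view them as forms on $(\PP^1)^m$. For $P\in\cB$, one coordinate $x_j$ can make a factor vanish in at most one $\Phi_i$. As $t>m$, the $\Phi_i$ have no common zero. Define
\[
\cX=\bigl\{(P,x)\in\cB\times(\PP^1)^m:\ [\Phi_1(x):\dots:\Phi_t(x)]=[b_1:\dots:b_t]\bigr\},
\]
and let $\pi:\cX\to\cB$ be the projection. The $a_{ij}$ and $x$ determine $(b_1,\dots,b_t)$ up to a nonzero scalar. Thus $\cX$ is a $k^*$-bundle over an open subset of $k^{tm}\times(\PP^1)^m$, and so it is smooth and irreducible of dimension $t^2$.

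The first lemma is a projective version of the finiteness argument in~\cite{KRSz}.

\begin{lemma}\label{lem:finite}
The map $\pi$ is finite and flat of degree $M$. The set $\Delta\subseteq\cB$ of points with fewer than $M$ preimages is closed, all its components have codimension one, and $\pi$ is \'etale over $\cB\setminus\Delta$.
\end{lemma}

\begin{proof}
If $b_i\neq0$, then the fibre over $P$ is a projective variety inside the affine variety $\{\Phi_i\neq0\}\cong k^m$, so it is finite. Being proper, $\pi$ is therefore finite. A finite map between smooth irreducible varieties of equal dimension is flat.

For $(b_1,\dots,b_t)=(1,0,\dots,0)$ the fibre is given by $\Phi_2=\dots=\Phi_t=0$. Its points are $x_j=-a_{\sigma(j),j}$, where $\sigma$ runs over the $M$ bijections $[m]\to\{2,\dots,t\}$. At such a point each equation has exactly one vanishing factor, and these factors involve different variables. So the fibre is reduced and the degree is $M$. Finally, $\Delta$ is locally the zero set of the discriminant of $\pi$, which we have just seen to be nonzero.
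\end{proof}

Next we make exactly two solutions collide. The construction works in every characteristic.

\begin{lemma}\label{lem:double}
There is an irreducible polynomial $D(P_1,\dots,P_t)$, depending on each of the $t$ vectors, such that a general point of $\{D=0\}$ lies in $\cB$ and has exactly $M-1$ preimages under $\pi$.
\end{lemma}

\begin{proof}
Put $I=\{3,\dots,t\}$, so that $|I|=m-1$. Consider $P\in\cB$ with $b_1b_2\neq0$ and $b_i=0$ for $i\in I$. Set
\[
\lambda=\frac{b_1}{b_2},\qquad y_j=\frac{x_j+a_{1j}}{x_j+a_{2j}},\qquad c_{ij}=\frac{a_{1j}-a_{ij}}{a_{2j}-a_{ij}}\quad(i\in I).
\]
The matrix $(c_{ij})$ can be any matrix over $k\setminus\{0,1\}$ with distinct entries in each column. The fibre over $P$ consists of those $y\in(k^*)^m$ for which $y_1\cdots y_m=\lambda$ and, for every $i\in I$, there is a $j$ with $y_j=c_{ij}$.

Each of the $M$ injections $\iota:I\to[m]$ gives one such point: put $y_{\iota(i)}=c_{i,\iota(i)}$, and determine the remaining coordinate from the product. Conversely, given a point $y$ of the fibre, let $J$ be the set of those $j$ for which $y_j=c_{\rho(j),j}$ with some, necessarily unique, $\rho(j)\in I$. Then $\rho:J\to I$ is onto, and the injections giving $y$ are its right inverses. There is one of them if $|J|=m-1$, and there are two if $J=[m]$. For a surjection $\rho:[m]\to I$ write $c_\rho=\prod_jc_{\rho(j),j}$. We have shown that
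\begin{equation}\label{eq:fibre}
|\pi^{-1}(P)|=M-|\{\rho:c_\rho=\lambda\}|.
\end{equation}

The $c_\rho$ are distinct monomials in the $c_{ij}$, so we can choose the matrix so that their values are distinct. Fix a surjection $\rho_0$ and take $\lambda=c_{\rho_0}$. The resulting point $P^0$ has $M-1$ preimages. Let $D$ be the irreducible polynomial defining a component of $\Delta$ through $P^0$. The number of points in the fibres of a finite flat map is lower semicontinuous. Hence a general point of this component has exactly $M-1$ preimages.

Now change a single coordinate of $P^0$ to a general value: either $b_1$, or $b_2$, or some $a_{ij}$ with $\rho_0(j)=i$. In each case $\lambda$ becomes different from all the $c_\rho$. By~\eqref{eq:fibre} the new point lies in $\cB\setminus\Delta$, so $D$ does not vanish there. As $\rho_0$ is onto, $D$ depends on every $P_i$.
\end{proof}

\subsection{The Galois group of the generic system}

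Let $U$ be a finite set. Let the coordinates of the vectors $P_u$, $u\in U$, be independent indeterminates, and let $L$ be the field they generate over $k$. For a $t$-subset $T\subseteq U$, let $\cS_T\subseteq\overline L^{\,t}$ be the solution set of~\eqref{eq:system} for the vectors $P_u$, $u\in T$. The subsets $\{x_j=\infty\}$ of $\cX$ have dimension less than $t^2$, so they miss the generic fibre of $\pi$. By Lemma~\ref{lem:finite}, $\cS_T$ therefore consists of $M$ points, all separable over $L$. They all have $\xi\neq0$, since the $\Phi_i$ have no common zero. Let $G$ be the absolute Galois group of $L$.

\begin{prop}\label{prop:galois}
The natural map $G\to\prod_T\Sym(\cS_T)$, where $T$ runs over all $t$-subsets of $U$, is surjective.
\end{prop}

\begin{proof}
We follow the classical strategy of proving double transitivity and then finding a transposition, see Harris~\cite{H}. Fix $T$ and identify it with $[t]$.

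\emph{Double transitivity.} Let $k'$ be the field generated over $k$ by the coordinates of the $P_u$ with $u\notin T$. Take distinct $(x,\xi),(x',\xi')\in\cS_T$. Since $x$ determines $\xi$, the set $J=\{j:x_j\neq x_j'\}$ is nonempty. For $i\in[t]$ and $j\in J$ put $y_{ij}=(x_j'+a_{ij})/(x_j+a_{ij})$. These elements differ from $0$ and $1$, and
\begin{equation}\label{eq:param}
\prod_{j\in J}y_{ij}=\frac{\xi'}{\xi},\qquad a_{ij}=\frac{x_j'-y_{ij}x_j}{y_{ij}-1}\quad(j\in J),\qquad b_i=\frac{\Phi_i(x)}{\xi}.
\end{equation}
Hence $L(x,\xi,x',\xi')$ is generated over $k'$ by
\[
\xi,\quad\xi',\quad x_j\ (j\in[m]),\quad x_j'\ (j\in J),\quad a_{ij}\ (j\notin J),\quad y_{ij}\ (j\in J,\ j\neq\max J).
\]
There are $2+m+|J|+t(m-1)=t^2-(m-|J|)$ elements in this list, while the field has transcendence degree $t^2$ over $k'$. So $J=[m]$ and the listed elements are algebraically independent. Given a second ordered pair of distinct solutions, matching the two lists defines a $k'$-isomorphism between the two fields. By~\eqref{eq:param} it fixes every $a_{ij}$ and $b_i$. It thus extends to an element of $G$ taking the first pair to the second.

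\emph{A transposition.} For $T'\neq T$, the tuples $(P_u)_{u\in T'}$ outside $\cB\setminus\Delta$ are zeros of a nonzero polynomial in the variables of $T'$. The polynomial $D((P_u)_{u\in T})$ does not divide it, because $D$ depends on a vector indexed by $T\setminus T'$. By Lemma~\ref{lem:double} there is therefore a point $p\in k^{t|U|}$ at which the fibre belonging to $T$ has $M-1$ points, while the fibre belonging to every other $T'$ has $M$ points.

Let $R$ be the completed local ring of $k^{t|U|}$ at $p$, and let $\Lambda\supseteq L$ be its field of fractions. Over $R$, the coordinate algebra of each of these covers splits into the product of the completed local rings of $\cX\times k^{t(|U|-t)}$ at the points above $p$. The factors are free $R$-modules whose ranks add up to $M$. For $T'\neq T$ all ranks are $1$, so all points of $\cS_{T'}$ are defined over $\Lambda$. For $T$ there are $M-2$ factors of rank $1$ and one of rank $2$. The last factor is a domain, because $\cX$ is smooth. Its field of fractions is a quadratic extension of $\Lambda$, which is separable as $\pi$ is generically \'etale. The nontrivial automorphism of this extension gives an element of $G$ that acts on $\cS_T$ as a transposition and on every other $\cS_{T'}$ trivially.

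By double transitivity, the conjugates of this element induce all transpositions of $\cS_T$, and they still fix the other solution sets pointwise. As $T$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Norm equation systems and \texorpdfstring{$K_{t,(t-1)!}$}{complete bipartite} subgraphs}

\begin{prop}\label{prop:irreducible}
Let $H$ be bipartite with classes $U$ and $W$. Suppose that every $w\in W$ has a neighbourhood $T(w)$ of size exactly $t$, and that at most $M$ vertices of $W$ share the same neighbourhood. Then $V_H$ has a component $Z$ of dimension $t|U|$, defined over $\F_q$, which contains a nondegenerate point and contains all copies of $H$ in $\NG(q,t)$.
\end{prop}

\begin{proof}
Let $V^\circ\subseteq V_H$ be the open set of nondegenerate points such that $(P_u)_{u\in T(w)}\in\cB$ for every $w\in W$. It is stable under $\mathrm{Fr}$. Two distinct vertices of $\NG(q,t)$ with a common neighbour have different first coordinates, and then they differ in every $a_j$. So $V^\circ$ contains all copies of $H$.

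By Lemma~\ref{lem:finite}, the projection $V^\circ\to k^{t|U|}$ has finite fibres. By Krull's theorem, every component of $V^\circ$ has dimension at least $t\,v(H)-e(H)=t|U|$. Hence every component has dimension exactly $t|U|$ and dominates $k^{t|U|}$. The components thus correspond to the orbits of $G$ on the generic fibre.

A point of the generic fibre assigns to each $w\in W$ an element of $\cS_{T(w)}$, and vertices with the same neighbourhood receive different elements. Conversely, every such assignment is a nondegenerate point. Indeed, by Proposition~\ref{prop:galois} any element of $\cS_T$ is moved by an automorphism that fixes all $P_u$, $u\in U$, and all other solution sets pointwise, so it differs from all of these. Such assignments exist by the hypothesis on $H$, and by Proposition~\ref{prop:galois} they form a single orbit. So $V^\circ$ is nonempty and irreducible, and we take $Z$ to be its closure.
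\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:irreducible} to $K_{t,s}$ with $|U|=t$, and then Lemma~\ref{lem:count} with $d=t^2$ and $\delta=m^{ts}$. This gives the asymptotic formula. Since $ts\geq6$, we have $\delta\geq64$ and $d\leq(t+s)^2\leq(ts)^2\leq\delta$. For $q\geq\delta^5$ the lemma therefore applies and yields
\[
\bigl|q^{-t^2}X_{K_{t,s}}-1\bigr|\leq\delta^{-1/2}+5\delta^{-2/3}+\delta^{-3}<\frac12.
\]
In particular $X_{K_{t,s}}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $W$ be the class with degrees at most $t$. Attach new pendant vertices, $h$ in total, so that all degrees in $W$ become $t$. The resulting graph $H'$ satisfies the hypothesis of Proposition~\ref{prop:irreducible}, so~\eqref{eq:random} holds for $H'$ by Lemma~\ref{lem:count}. All degrees in $\NG(q,t)$ are $q^m-O(1)$, so $X_{H'}=(1+O(q^{-m}))q^{mh}X_H$. The exponents in~\eqref{eq:random} for $H'$ and $H$ also differ by $mh$.
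\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
Let $\nu\leq M$ be the number of common neighbours of a uniformly random $t$-set. By Theorem~\ref{thm:bip},
\[
\mathbb E\binom{\nu}{s}=\frac{X_{K_{t,s}}}{s!\,t!\binom nt}=\frac1{s!}+O(q^{-1/2})\qquad(0\leq s\leq M).
\]
Substitute this into $\Pr(\nu=j)=\sum_{s=j}^M(-1)^{s-j}\binom sj\mathbb E\binom\nu s$.
\end{proof}

\subsection{Difference sets and \texorpdfstring{$K_{4,6}$}{K(4,6)} over infinite fields}

Let $\F$ be infinite, let $\K/\F$ be cyclic of degree $3$, and let $\phi$ generate its Galois group. We use the difference set
\[
\cH=\{Y\in\K:\ Y\phi(Y)+Y+1=0\}
\]
of~\cite{MRSz}. Theorem~1.1 and Propositions~2.1 and~2.2 of that paper give the following facts.
\begin{itemize}
\item[(H1)] Every $Y\in\cH\cup\cH^{-1}$ satisfies $\N(Y)=1$ and $\N(Y+1)=-1$.
\item[(H2)] Every $A\neq1$ of norm $1$ has exactly one representation $A=B/C$ with $B,C\in\cH$.
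\item[(H3)] $\phi(\cH)=\cH$, and $\cH\cap\cH^{-1}=\cH\cap\F=\{Y\in\F:Y^2+Y+1=0\}$.
\end{itemize}
Substitution shows that $\phi(Z)/Z\in\cH$ whenever $Z\neq0$ has trace zero. This quotient determines $Z$ up to a factor in $\F^*$, so $\cH$ is infinite.

As in~\cite{MRSz}, we look for an element with three factorizations over $\cH\cup\cH^{-1}$. The new ingredient is the following explicit construction.

\begin{lemma}\label{lem:four}
There exist $Y_1,Y_2,Y_3,Y_4\in\cH\setminus\F$ with $Y_1Y_2Y_3Y_4=1$, $Y_1\neq Y_2$ and $Y_3\neq Y_4$.
\end{lemma}

\begin{proof}
\emph{Characteristic different from $3$.} The rational functions
\[
\mu(Y)=-\frac{Y+1}{Y},\qquad R(Y)=-\frac{Y+2}{2Y+1},\qquad S(Y)=Y R(Y)
\]
have degrees $1$, $1$ and $2$, also in characteristic $2$. They satisfy
\[
R(\mu(Y))=\frac{Y-1}{Y+2}=\mu(R(Y)),\qquad S(\mu(Y))=\frac{1-Y^2}{Y(Y+2)}=\mu(S(Y)).
\]
Membership $Y\in\cH$ means that $\phi(Y)=\mu(Y)$. Hence $R(Y),S(Y)\in\cH$ for all but finitely many $Y\in\cH$. For such $Y$ the elements
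\[
Y_1=Y,\qquad Y_2=\mu(S(Y)),\qquad Y_3=R(Y),\qquad Y_4=\mu(\mu(S(Y)))
\]
lie in $\cH$, since $Y_2$ and $Y_4$ are the conjugates of $S(Y)$. Their product is $\N(S(Y))=1$. As functions of $Y$ they have degrees $1,2,1,2$. So only finitely many $Y$ give $Y_1=Y_2$, or $Y_3=Y_4$, or some $Y_i$ in the finite set $\cH\cap\F$. Any other choice works.

\emph{Characteristic $3$.} By Artin--Schreier theory there is a $\theta\in\K$ with $\phi(\theta)=\theta+1$, and $\alpha=\theta^3-\theta\in\F$. Adding a suitable element of $\F$ to $\theta$, we may assume that $\alpha\neq0,\pm1$. The elements
\[
Z_1=\theta,\qquad Z_2=\theta-\alpha,\qquad Z_3=\theta-\frac1{\alpha-1},\qquad Z_4=\theta-\frac1{\alpha+1}
\]
have trace zero. So $Y_i=\phi(Z_i)/Z_i=1+1/Z_i$ lies in $\cH\setminus\F$, and $Y_1\neq Y_2$, $Y_3\neq Y_4$. With $\beta=2\alpha/(\alpha^2-1)$, expanding and using $\theta^3=\theta+\alpha$ gives
\[
Z_1Z_2Z_3Z_4=\theta^4-(\alpha+\beta)\theta^3-\theta^2+\beta\theta=-\alpha(\alpha+\beta)\in\F.
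\]
Therefore $Y_1Y_2Y_3Y_4=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Put $A=Y_1Y_2$. By (H3) no $Y_i$ lies in $\cH^{-1}$, so $A\neq1$. Write $A=B/C$ as in (H2). Each of the pairs
\[
\{Y_1,Y_2\},\qquad\{Y_3^{-1},Y_4^{-1}\},\qquad\{B,C^{-1}\}
\]
has product $A$. The first avoids $\cH^{-1}$, the second avoids $\cH$, and the third meets both. So the pairs are different and, having the same product, disjoint. Moreover $B\neq C^{-1}$, since otherwise $B\in\F$ by (H3), and $Y_1/B=B/Y_2$ would contradict (H2). We thus have six distinct elements $X_1,\dots,X_6$. If $X$ is one of them and $X'$ is its partner, then (H1) gives
\[
\N(X)=1,\qquad\N(X+1)=-1,\qquad\N(X+A)=\N(X)\N(1+X')=-1.
\]

We pass to the graph as in~\cite[Section~2.4]{MRSz}. After a translation we have distinct nonzero $A_1,A_2,A_3$ and distinct nonzero $X_1,\dots,X_6$ with $\N(X_l+A_i)=\varepsilon_i\in\{\pm1\}$. For any $\lambda\in\F^*$, each of the six vertices $\bigl(1/X_l,\,1/(\lambda\N(X_l))\bigr)$ satisfies the adjacency equation with $(0,\lambda)$ and with the three vertices $\bigl(1/A_i,\,\lambda\varepsilon_i/\N(A_i)\bigr)$. For all but finitely many $\lambda$ the two groups share no second coordinate, and then these ten vertices form a $K_{4,6}$.
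\end{proof}

\section{General subgraphs}\label{sec:general}

Both proofs in this section identify components by examining points where the right-hand sides of the equations vanish. Both use the following simple fact. If $r<m$, then any two injections $[r]\to[m]$ are connected by a sequence of injections in which each step changes one value.

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
The case $r=1$ is clear, so let $2\leq r<m$. The given vertices have $b_i\neq0$ and $a_{ij}\neq a_{i'j}$ for $i\neq i'$. Let $Y\subseteq k^t$ be defined by $\Phi_i(x)=b_i\xi$ for $i\in[r]$. Forgetting $\xi$ identifies $Y$ with the affine part of
\[
\widetilde Y=\{x\in(\PP^1)^m:\ b_1\Phi_i=b_i\Phi_1\text{ for }2\leq i\leq r\}.
\]
The set $\widetilde Y\cap\{\Phi_1=0\}$ is the union, over all injections $\iota:[r]\to[m]$, of the irreducible $(m-r)$-dimensional sets
\[
L_\iota=\{x:\ x_{\iota(i)}=-a_{i,\iota(i)}\text{ for all }i\in[r]\}.
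\]
Every component of $\widetilde Y$ is projective of dimension at least $m-r+1$. It therefore meets $\{\Phi_1=0\}$, and does so in codimension at most one. Hence it has dimension exactly $m-r+1=t-r$ and contains some $L_\iota$.

Suppose that $\iota$ and $\iota'$ differ only at $i_0$, and let $p$ be a general point of $L_\iota\cap L_{\iota'}$. At $p$ two factors of $\Phi_{i_0}$ vanish, and exactly one factor of each other $\Phi_i$. So the differentials of the equations of $Y$ are $-b_{i_0}\,d\xi$ and $\gamma_i\,dx_{\iota(i)}-b_i\,d\xi$ for $i\neq i_0$, with $\gamma_i\neq0$. These are independent, so $p$ is a smooth point and lies on only one component. Thus any component containing $L_\iota$ equals any component containing $L_{\iota'}$. Since all injections are connected by such steps, $\widetilde Y$, and hence $Y$, is irreducible.

No $\F_q$-point of $Y$ has $\xi=0$, because the given first coordinates are distinct. So the $\F_q$-points, apart from at most $r$ of them, are the common neighbours, and~\eqref{eq:LW} gives the first statement.

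For the second, embed $H$ vertex by vertex in a degeneracy order. A vertex with $r$ earlier neighbours has at most $(1+O(q^{-1/2}))q^{t-r}$ possible images, and none if two of these neighbours share a first coordinate. For the lower bound keep all first coordinates distinct. This excludes $O(1)$ images if $r\geq1$, and $O(q)$ images if $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
For an edge $f=uw$ put $\ell_{f,j}=a_{uj}+a_{wj}$. If $F\subseteq E(H)$ is a star forest, then the forms $\ell_{f,j}$, $f\in F$, are linearly independent. At a general common zero of these forms, no $\ell_{f,j}$ with $f\notin F$ vanishes. Indeed, such a zero gives a value $z$ to the centre of each star and $-z$ to its leaves, independently for different stars, where isolated vertices count as stars. The only edges that need attention join two leaves of one star. Such an edge lies in a triangle, so $q$ is odd and its value $-2z$ is nonzero.

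Call a colouring $\chi:E(H)\to[m]$ \emph{good} if all its colour classes are star forests. For good $\chi$ consider the linear space
\[
L_\chi=\{b_u=0\text{ for all }u,\ \ \ell_{f,\chi(f)}=0\text{ for all }f\}\subseteq V_H.
\]
At a general point of $L_\chi$, the equation~\eqref{eq:edges} of the edge $f$ has as its differential a nonzero multiple of $d\ell_{f,\chi(f)}$. These differentials, together with all the $db_u$, are independent. Hence $L_\chi$ lies in a unique component $Z_\chi$ of $V_H$. This component has dimension $t\,v(H)-e(H)$, and the $b_u$ are algebraically independent on it. In particular its general point is nondegenerate.

Suppose that two good colourings $\chi,\chi'$ differ only on the edge $f_0=uw$, and let $p$ be a general point of $L_\chi\cap L_{\chi'}$. In each colour the conditions imposed on $p$ are still those of a star forest. So the only forms $\ell_{f,j}$ vanishing at $p$ are the $\ell_{f,\chi(f)}$ and $\ell_{f_0,\chi'(f_0)}$. The equations of the edges $f\neq f_0$ define a variety that is smooth at $p$. On it, the functions $y=\ell_{f_0,\chi(f_0)}$, $z=\ell_{f_0,\chi'(f_0)}$, $b_u$ and $b_w$ are part of a regular system of parameters. The last equation reads $\eta yz-b_ub_w=0$, with $\eta$ a unit at $p$. Its lowest-degree part is an irreducible quadratic form. Since regular local rings are factorial, it generates a prime ideal. So only one component of $V_H$ passes through $p$, and $Z_\chi=Z_{\chi'}$.

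By hypothesis there is a good colouring $\chi$ that leaves one of the $m$ colours unused. Any colour class can be moved to the unused colour edge by edge, and all intermediate colourings are good. Repeating such moves, we reach the cyclically shifted colouring $\chi+1$. By~\eqref{eq:frob} we have $\mathrm{Fr}(L_\chi)=L_{\chi+1}$, and so
\[
\mathrm{Fr}(Z_\chi)=Z_{\chi+1}=Z_\chi.
\]
Thus $Z_\chi$ is defined over $\F_q$, and Lemma~\ref{lem:count} gives the lower bound.

The last assertion follows from known star forest decompositions~\cite{AK,EUFN}, which we recall. Split the vertices of $K_{2h}$ into $h$ pairs. The edges between the $i$-th and the $l$-th pair form two perfect matchings. Give one of them colour $i$ and the other colour $l$. Colour $i$ is then a star forest centred in the $i$-th pair, and the edges inside the pairs need one more colour. For $K_{2h,2h}$, split each class into $h$ pairs, and do the same between the $i$-th pair of the first class and the $l$-th pair of the second for all $i\neq l$. The remaining edges form two perfect matchings. So $K_{2h}$ and $K_{2h,2h}$ are unions of $h+1$ and $h+2$ star forests, respectively. Take $h=t-3$ and $h=t-4$.
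\end{proof}

\section{Concluding remarks}

\paragraph{Generalized Tur\'an numbers.}
Let $\ex(n,H,K_{t,s})$ be the largest number of copies of $H$ in a $K_{t,s}$-free graph on $n$ vertices, and let $s>(t-1)!$. Alon and Shikhelman~\cite{ASh} proved that $\ex(n,K_r,K_{t,s})=O(n^{r-\binom r2/t})$ for $r\leq t+1$, and that this is tight for $r\leq(t+2)/2$. Tightness for $r=4$ and $t\geq 4$ is in~\cite{BMRSz}, and for sufficiently large $s$ in~\cite{MYZ}. For $t\geq7$ we have $2t-6\geq t+1$, so Theorem~\ref{thm:stars} gives tightness for all $r\leq t+1$ and all $s>(t-1)!$.

\paragraph{Larger complete bipartite graphs.}
We do not know the largest $a$ such that $\NG(q,t)$ contains $K_{a,a}$ for all large $q$. For special $q$ there are exponentially large cliques. If $q\equiv2\pmod{2^m-1}$, then every $(2^m-1)$-th root of unity $z$ lies in $\F_{q^m}$ and satisfies $z^q=z^2$. Hence $\N(z)=1$, and for $z\neq1$,
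\[
\N(1+z)=\prod_{j=0}^{m-1}\bigl(1+z^{2^j}\bigr)=\frac{1-z^{2^m}}{1-z}=1.
\]
The vertices $(z,1)$, together with $(0,1)$, therefore form a clique of size $2^{t-1}$.

\paragraph{Small fields and infinite fields.}
The bound on $q$ in Theorem~\ref{thm:main} is not optimal, as $q\geq5$ suffices for $t=4$. For $t\geq5$ we have not determined the true threshold. Nor have we decided whether $K_{t,(t-1)!}$ occurs over every infinite field, for instance over $\mathbb Q$.

\paragraph{The K\H{o}v\'ari--S\'os--Tur\'an bound.}
By Theorem~\ref{thm:main}, no infinite sequence of the graphs $\NG(q,t)$ is $K_{t,s}$-free for any $s\leq(t-1)!$. This does not decide Conjecture~2 of~\cite{MRSz}, which states that $\ex(n,K_{4,6})=o(n^{7/4})$. A natural intermediate question is whether, for large $q$, every subgraph of $\NG(q,4)$ with a fixed positive proportion of the edges contains $K_{4,6}$.

\end{document}
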